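\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tw}{{}_{\sigma}}
\newcommand{\nat}{\natural}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Superpotentials and Minimal Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bocklandt, Schedler and Wemyss that
an algebra over a semisimple base is $N$-Koszul and twisted Calabi-Yau
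exactly when it is defined by a twisted superpotential whose derivatives
form a bimodule resolution. The superpotential is the last map of the dual
Koszul resolution, and it is cyclic because that resolution is a complex.
One sign computation and the uniqueness of minimal resolutions then give
both implications, for all $N$ and all twists at once. No use is made of the
Yoneda algebra, the Koszul dual or Serre duality. We also recover the
superpotentials of McKay correspondence algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver and $\sigma$ a graded automorphism of its path
algebra. A linear combination $\omega$ of paths of length $\ell$ is a
\emph{twisted superpotential} if it is fixed, up to a prescribed sign, by the
rotation
\[
a_1\cdots a_\ell\mapsto\sigma(a_\ell)a_1\cdots a_{\ell-1}.
\]
For a path $p$, let $\partial_p\omega$ be the result of deleting $p$ from the
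terms of $\omega$ that begin with it and discarding the other terms. The
derivatives with $|p|=\ell-m$ span a space $W_m$, and the
\emph{derivation-quotient algebra} of order $k$ is
\[
A=\cD(\omega,k):=\C Q/\langle W_{\ell-k}\rangle .
\]
The spaces $W_m$ also generate the terms of a complex $\cW$ of projective
$A$-bimodules.

Bocklandt, Schedler and Wemyss proved that the $N$-Koszul twisted Calabi-Yau
algebras are exactly the derivation-quotient algebras resolved by $\cW$, and
that $\C^{Q_0}$ may be replaced here by any semisimple algebra
\cite[Theorems 6.2 and 6.8]{BSW}. This built on work of Dubois-Violette for
one vertex \cite[Theorem 11]{DV} and of Bocklandt in dimension three
\cite{Bo}.

The proofs known to us find $\omega$ by way of the Yoneda algebra, or of the
Koszul dual. In \cite{BSW} it is a trace on the Yoneda algebra. The existence
and the graded symmetry of this trace are imported from Van den Bergh's
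analysis of signs in Serre duality \cite[Theorem A.5.2]{Bo}. That argument is
written out for $N=2$ and trivial twist, and the other cases are indicated.
For one vertex, Mori and Smith \cite[Theorem 4.4]{MS} identify the twist of
$\omega$ with that of $A$. They rely on two theorems of Berger and Marconnet:
the Yoneda algebra is Frobenius, and its Nakayama automorphism determines the
twist of $A$ \cite[Corollary 5.12, Theorem 6.3]{BM}. Van den Bergh's more
general results on complete Calabi-Yau algebras \cite{VdB2} use cyclic
homology and $A_\infty$-algebras.

The purpose of this paper is to give a proof that never leaves the bimodule
Koszul resolution $\cK$ (\S\ref{koszul}). The Calabi-Yau condition says that
the dual complex $\cK^\vee$ resolves a twist $\tw A$ of $A$. The last map
$\cK_d^\vee\to\tw A$ is given by a tensor $\omega$. The vanishing of its
composite with the preceding differential is, term for term, the equation
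which makes $\omega$ a twisted superpotential. Any twisted superpotential
makes $\cW$ self-dual, so we obtain chain maps
\[
\cK^\vee\longrightarrow\cW^\vee\cong\tw\cW\hookrightarrow\tw\cK .
\]
The composite compares two minimal resolutions of $\tw A$. It is therefore an
isomorphism, and $\cW=\cK$. The converse needs only the isomorphism in the
middle.

We treat potentials as cyclic tensors (\S\ref{cyclic}), so that the argument
needs no trace on the base and only one kind of dual. The same language gives
a quick proof of the other principal result of \cite{BSW}, on the McKay
correspondence (\S\ref{mckay}). The proof of the main theorem uses only
\S\S\ref{duals}--\ref{potentials} and \S\ref{koszul}. Two points in its
statement, concerning the sign and the degree of $\omega$ for $N>2$, are
discussed in \S\ref{remarks}.

Several ingredients have precedents. Berger and Marconnet compare the
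one-sided Koszul complex with its dual by contracting with a top-degree
tensor \cite[\S5]{BM}. Dubois-Violette showed that for $N=2$ a twisted
superpotential is a Hochschild cycle \cite[Proposition 10]{DV}, and we read
this observation backwards. It is a familiar principle that Van den Bergh
duality \cite{VdB1} is the cap product with a fundamental class; see
\cite{BT} for quadratic quiver algebras. Cyclic tensor products are used for
potentials in \cite{GI,VdB2}, among other places. The self-duality of $\cW$
in the quadratic case is \cite[Lemma 6.4]{BSW} (see also \cite{Yu}). What we
add is the order of the argument, in which cyclicity comes first and
nondegeneracy follows from minimality, together with a uniform proof of
self-duality.

\section{Potentials as cyclic tensors}\label{cyclic}

Throughout, $S$ is a finite-dimensional semisimple $\C$-algebra, $V$ is a
nonzero finite-dimensional $S$-bimodule, and $T=T_SV$. Unadorned tensor
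products are over $S$. We write $V^m$ for $V^{\otimes m}$, and $XY$ for
$X\otimes Y\subset V^{a+b}$ when $X\subset V^a$ and $Y\subset V^b$ are
sub-bimodules. For an algebra $B$ we put $B^e=B\otimes_\C B^{\rm op}$. Note
that $S^e$ is semisimple.

\subsection{Duals}\label{duals}
For a finitely generated projective $B$-bimodule $P$, let
$P^\vee=\Hom_{B^e}(P,B^e)$. For every bimodule $M$ there is a natural
isomorphism
\begin{equation}\label{tensorhom}
M\otimes_{B^e}P\cong\Hom_{B^e}(P^\vee,M).
\end{equation}
Under it, $f\otimes1$ is postcomposition with $f$, and $1\otimes g$ is
precomposition with $g^\vee$. Our first lemma is the equality of row rank and
column rank.

\begin{lemma}\label{rank}
Let $X,Y$ be finite-dimensional $S$-bimodules and $t\in X\otimes_{S^e}Y$.
There is a smallest sub-bimodule $X'\subset X$ with $t\in X'\otimes_{S^e}Y$,
and a smallest $Y'\subset Y$ with $t\in X\otimes_{S^e}Y'$. The tensor $t$
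lies in $X'\otimes_{S^e}Y'$ and defines an isomorphism $(Y')^\vee\to X'$.
\end{lemma}

\begin{proof}
By \eqref{tensorhom}, $X'$ is the image of $t:Y^\vee\to X$, and symmetrically
for $Y'$. Choosing complements shows that $t\in X'\otimes_{S^e}Y'$. By
minimality, the map $(Y')^\vee\to X'$ and its transpose are both onto.
\end{proof}

\subsection{Potentials}\label{potentials}
Fix a graded $\C$-algebra automorphism $\sigma$ of $T$; it may act
nontrivially on $S$. For a bimodule $M$, let $\tw M$ be $M$ with the left
action twisted by $\sigma$, and put
\[
M_\nat:=M/\operatorname{span}\{\sigma(s)m-ms: s\in S,\ m\in M\}.
\]
Thus $(X\otimes Y)_\nat=\tw X\otimes_{S^e}Y$. The functor
$M\mapsto M_\nat=\tw S\otimes_{S^e}M$ is exact, so we regard $X_\nat$ as a
subspace of $M_\nat$ when $X\subset M$. For $\ell\geq1$, the rotation
\[
\rho(v_1\cdots v_\ell):=\sigma(v_\ell)v_1\cdots v_{\ell-1}
\]
is well defined on $V^\ell_\nat$. It is bijective, since $\rho^\ell$ is
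induced by $\sigma$.

\begin{definition}\label{defpot}
A \emph{$\sigma$-twisted superpotential} of degree $\ell$ and sign
$\varepsilon=\pm1$ is an element $\omega\in V^\ell_\nat$ with
$\rho\omega=\varepsilon\omega$. For $m\leq\ell$, let $W_m\subset V^m$ be the
smallest sub-bimodule such that $\omega\in(V^{\ell-m}W_m)_\nat$. For $m>\ell$,
let $W_m=0$. We set $\cD(\omega,k):=T/\langle W_{\ell-k}\rangle$.
\end{definition}

\begin{lemma}\label{derivs}
Let $\omega$ be a $\sigma$-twisted superpotential of degree $\ell$.
\begin{enumerate}
\item[(i)] $\sigma(W_m)=W_m$ and $W_{a+m+b}\subset V^aW_mV^b$ for all
$a,m,b\geq0$.
\item[(ii)] If $m+m'=\ell$, then $\omega\in(W_mW_{m'})_\nat$, and $\omega$
defines an isomorphism $W_{m'}^\vee\to\tw W_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subset V^m$ be a sub-bimodule and $a+m+b=\ell$. If $b>0$, then $\rho$
maps $(V^aXV^b)_\nat$ onto $(V^{a+1}XV^{b-1})_\nat$. Since
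$\rho\omega=\pm\omega$, induction on $b$ gives
\begin{equation}\label{anywhere}
\omega\in(V^aXV^b)_\nat\iff W_m\subset X.
\end{equation}
In particular, $\omega\in(V^{c}\,V^aW_mV^b)_\nat$ whenever $c+a+m+b=\ell$,
which gives the inclusion in (i). The equality in (i) holds because
$\sigma\omega=\rho^\ell\omega=\pm\omega$. For (ii), apply Lemma \ref{rank} to
$\omega\in\tw(V^m)\otimes_{S^e}V^{m'}$. By \eqref{anywhere}, its two smallest
sub-bimodules are $\tw W_m$ and $W_{m'}$.
\end{proof}

\subsection{Path algebras and traces}\label{traces}
We check that these notions are those of \cite[\S2]{BSW}, where the sign is
always $(-1)^{\ell-1}$. If $T=\C Q$, then $V^\ell_\nat$ has as a basis the
paths of length $\ell$ whose head is the image of their tail under $\sigma$.
The space $W_m$ is then spanned by the $\partial_p\omega$ with $|p|=\ell-m$.

For general $S$, the definitions in \cite{BSW} use a nondegenerate
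$\sigma$-invariant trace on $S$; that of the regular representation is always
available. Let $(e_\alpha)$ and $(e^\alpha)$ be dual bases for such a trace.
The averaging map $c(w)=\sum\sigma(e_\alpha)we^\alpha$ is a natural
isomorphism from $M_\nat$ onto $\{m\in M:\sigma(s)m=ms\text{ for all }s\}$.
For $M=V^\ell$ this is the space of twisted weak potentials of \cite{BSW}.
The contractions of $v\in V$ with a linear form $\psi$ are
$[\psi\,v]=\sum\psi(ve_\alpha)e^\alpha$ and
$[v\,\psi]=\sum\psi(e_\alpha v)e^\alpha$. As $\sum e_\alpha\otimes_\C e^\alpha$
is symmetric and $\sigma$-invariant, for $w=v_1\cdots v_\ell$ we have
\[
[(\psi\sigma^{-1})\,c(\rho w)]
=\sum_{\alpha,\beta}\psi(e_\beta v_\ell e^\alpha)\,
\sigma(e_\alpha)v_1\cdots v_{\ell-1}e^\beta=[c(w)\,\psi].
\]
Hence $\rho\omega=\varepsilon\omega$ if and only if
$[(\psi\sigma^{-1})\,c(\omega)]=\varepsilon[c(\omega)\,\psi]$ for all $\psi$,
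which is the condition in \cite{BSW}. The left contractions of $c(\omega)$ of
order $\ell-m$ span the smallest sub-bimodule $X$ with
$c(\omega)\in V^{\ell-m}X$. By naturality of $c$, this is $W_m$.

\subsection{Morita equivalence}

\begin{lemma}\label{morita}
Let $e\in S$ be an idempotent with $SeS=S$ and $\sigma(e)=e$. For any
$\sigma$-twisted superpotential $\omega$, there is one, $\omega'$, over
$eSe$, of the same degree and sign, such that
$e\cD(\omega,k)e=\cD(\omega',k)$.
\end{lemma}

\begin{proof}
The equivalence $M\mapsto eMe$ respects tensor products, so
$eTe=T_{eSe}(eVe)$ and $e\langle X\rangle e=\langle eXe\rangle$. By Morita
invariance of $\otimes_{S^e}$, the inclusion $eMe\subset M$ induces an
isomorphism $(eMe)_\nat\to M_\nat$. For $M=V^\ell$ it commutes with $\rho$.
Let $\omega'$ be the preimage of $\omega$. Since $e(V^aX)e=(eVe)^a\,eXe$, the
spaces attached to $\omega'$ are the $eW_me$.
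\end{proof}

\section{McKay correspondence algebras}\label{mckay}

Let a finite group $G$ act linearly on a space $E$ of dimension $n\geq1$. Put
$U=E^*$, $S=\C G$ and $V=U\otimes_\C\C G$, so that $T=T_\C U\#G$. Let $\chi$
be the character of $\wedge^nU$. Define $\sigma$ by $\sigma(u)=u$ for
$u\in U$ and $\sigma(g)=\chi(g)^{-1}g$ for $g\in G$. This twist is trivial
when $G$ acts with determinant one.

\begin{theorem}[{\cite[Theorem 3.2]{BSW}}]\label{mckaythm}
There is a $\sigma$-twisted superpotential $\omega$ of degree $n$ and sign
$(-1)^{n-1}$ with $\C[E]\#G=\cD(\omega,n-2)$. The Morita equivalent path
algebra with relations has a presentation of the same kind.
\end{theorem}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ of $U$, and let $\omega$ be the class of
$w=\sum_\pi\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(n)}$. Clearly
$\rho\omega=(-1)^{n-1}\omega$. The operator
$m\mapsto|G|^{-1}\sum_g\sigma(g)mg^{-1}$ on $V^n$ factors through $V^n_\nat$,
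preserves sub-bimodules, and fixes $w$. So $\omega\in(V^{n-m}X)_\nat$ if and
only if $w\in V^{n-m}X=U^{\otimes_\C(n-m)}\otimes_\C X$. The contractions of
$w$ in its first $n-m$ places span the antisymmetric tensors $\wedge^mU$.
Hence $W_m=\wedge^mU\otimes_\C\C G$, and $T/\langle W_2\rangle=\Sym U\#G$.

The automorphism $\sigma$ has finite order and permutes the matrix blocks of
$S$. Choose a block in each orbit. If the orbit has length $r$, then
$\sigma^r$ acts on this block as conjugation by a diagonalizable matrix, so
it fixes a primitive idempotent $f$. Let $e$ be the sum, over all orbits, of
$f+\sigma(f)+\dots+\sigma^{r-1}(f)$. Then $eSe$ is a product of copies of
$\C$, so $eTe$ is a path algebra, and Lemma \ref{morita} applies.
\end{proof}

\section{Koszul and Calabi-Yau algebras}\label{koszul}

Fix $N\geq2$ and a sub-bimodule $R\subset V^N$, and let
$A=T/\langle R\rangle$. Put
\[
\nu(2i)=iN,\qquad\nu(2i+1)=iN+1,\qquad n_i=\nu(i)-\nu(i-1).
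\]
So $n_i=1$ for odd $i$, and $n_i=N-1$ for even $i$. The algebra $A$ is
\emph{$N$-Koszul} if it has a graded projective bimodule resolution whose
$i$-th term is generated in degree $\nu(i)$.

Graded automorphisms of $A$ are the same as graded automorphisms $\sigma$ of
$T$ with $\sigma(R)=R$. As in \cite[\S2.2]{BSW}, all twists are of this kind.
We call $A$ \emph{$\sigma$-twisted Calabi-Yau of dimension $d$} if it has
projective dimension $d$ as a bimodule and
\[
\Ext^i_{A^e}(A,A^e)\cong
\begin{cases}\tw A& i=d,\\ 0& i\neq d.\end{cases}
\]
The isomorphism is not assumed to be graded, and $d\geq1$ because $V\neq0$.
The definition in \cite{BSW} asks for a twisted self-dual resolution of length
$d$. That implies our condition, and the theorem below gives the converse for
$N$-Koszul algebras.

Suppose that sub-bimodules $X_m\subset V^m$ satisfy
$X_{a+m+b}\subset V^aX_mV^b$ and $X_N\subset R$. They define a complex of
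finitely generated projective bimodules $A\otimes X_{\nu(i)}\otimes A$. With
$m=\nu(i)$, its differential is
\begin{equation}\label{diff}
\delta_i(1\otimes v_1\cdots v_m\otimes1)=\sum_{a+b=n_i}(-1)^{ib}\,
v_1\cdots v_a\otimes v_{a+1}\cdots v_{m-b}\otimes v_{m-b+1}\cdots v_m .
\end{equation}
Indeed, all terms of $\delta_{i-1}\delta_i$ cancel except the two in which $N$
letters leave on the same side, and these vanish because $X_N\subset R$. We
need two such complexes.
\begin{itemize}
\item The \emph{Koszul complex} $\cK$ comes from
$K_m=\bigcap_{a+N+b=m}V^aRV^b$, where $K_m=V^m$ for $m<N$.
\item The complex $\cW$ comes from the spaces $W_m$ of a twisted
superpotential with $W_N\subset R$. By Lemma \ref{derivs}(i), it is defined
and is a subcomplex of $\cK$.
\end{itemize}
Both are augmented over $A$ by multiplication. Up to the signs of its
differentials, $\cW$ is the complex of \cite[\S6]{BSW}.

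\begin{theorem}[{\cite[Theorems 6.2 and 6.8]{BSW}}]\label{main}
Let $\sigma$ be a graded automorphism of $T$, let $d\geq1$, and put
$\ell=\nu(d)$. The following are equivalent.
\begin{enumerate}
\item $\sigma(R)=R$, and $A$ is $N$-Koszul and $\sigma$-twisted Calabi-Yau of
dimension $d$.
\item $N=2$ or $d$ is odd; $A=\cD(\omega,\ell-N)$ for a $\sigma$-twisted
superpotential $\omega$ of degree $\ell$ and sign $(-1)^{d-1}$; and $\cW$ is
a resolution of $A$.
\end{enumerate}
When they hold, $\cW$ is the Koszul resolution $\cK$, and it is twisted
self-dual: $\cW_{d-\bullet}^\vee\cong\tw\cW_\bullet$.
\end{theorem}

We use the usual consequences of the graded Nakayama lemma. A graded
projective resolution is minimal if its terms are each generated in one
degree and these degrees increase strictly. The length of a minimal
resolution is the projective dimension. Minimal resolutions are unique, and
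any graded chain map between two of them that lifts the identity is an
isomorphism.

The first lemma is Berger's standard description of the minimal resolution
\cite{Be}, \cite[\S2]{BG}. It is unrelated to the Calabi-Yau condition, and
the earlier proofs need it too. For completeness we recall the argument of
\cite[Theorem 2.4]{BM}, which works over $S$.

\begin{lemma}\label{berger}
If $A$ is $N$-Koszul, then $\cK$ is its minimal bimodule resolution.
\end{lemma}

\begin{proof}
The augmented complex consists of graded projective right $A$-modules. By
Nakayama's lemma, it suffices to show that $C=\cK\otimes_AS$ resolves $S$.
The sequence $C_2\to C_1\to C_0\to S\to0$ is exact for any $R$. Suppose that
$C$ is exact below $i\geq2$. Its differentials are injective on generators,
so $C_{\leq i}$ begins the minimal resolution of $S$. Hence
$Z_i=\ker(C_i\to C_{i-1})$ is generated in degree $\nu(i+1)$. In that degree
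it equals
\[
V^{n_{i+1}}K_{\nu(i)}\cap RK_{\nu(i-1)},
\]
and we must show that this is $K_{\nu(i+1)}$. This is clear if $n_{i+1}=1$.
In particular, $K_{N+1}$ generates $Z_2$. So for $1\leq m<N$ the part of $Z_2$
of degree $N+m$, which contains $RV^m\cap V^mR$, lies in $V^{m-1}RV$.
Induction on $m$ now gives $RV^m\cap V^mR=K_{N+m}$. Taking $m=N-1$ settles the
case $n_{i+1}=N-1$.
\end{proof}

When $\sigma(R)=R$, we can write the bimodule maps of \eqref{tensorhom} as
cyclic tensors. For $S$-bimodules $X$ and $Y$,
\begin{align}
\tw A\otimes_{A^e}(A\otimes Y\otimes A)&=(A\otimes Y)_\nat,\label{cyc1}\\
\tw(A\otimes X\otimes A)\otimes_{A^e}(A\otimes Y\otimes A)
&=(A\otimes X\otimes A\otimes Y)_\nat.\label{cyc2}
\end{align}
Both identifications multiply the two adjacent copies of $A$, and then move
the last copy to the front, applying $\sigma$ to it. For example,
\eqref{cyc2} sends $(p\otimes x\otimes q)\otimes(p'\otimes y\otimes q')$ to
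$\sigma(q')p\otimes x\otimes qp'\otimes y$.

\begin{lemma}\label{selfdual}
Suppose that $N=2$ or $d$ is odd. Let $\omega$ be a $\sigma$-twisted
superpotential of degree $\ell=\nu(d)$ and sign $(-1)^{d-1}$, with
$W_N\subset R=\sigma(R)$. Then $\omega$ defines an isomorphism of complexes
$\cW_{d-\bullet}^\vee\to\tw\cW_\bullet$.
\end{lemma}

\begin{proof}
Let $i+j=d$. The parity assumption gives $\nu(i)+\nu(j)=\ell$, and hence
$n_i=n_{j+1}$ for $i\geq1$. By Lemma \ref{derivs}(ii), we may regard $\omega$
as an element
\[
\omega_i\in(W_{\nu(i)}W_{\nu(j)})_\nat\subset
(A\otimes W_{\nu(i)}\otimes A\otimes W_{\nu(j)})_\nat .
\]
By \eqref{tensorhom} and \eqref{cyc2}, this is a map
$\varphi_i:\cW_j^\vee\to\tw\cW_i$. It is induced, from $S^e$ to $A^e$, by the
isomorphism of Lemma \ref{derivs}(ii), so it is an isomorphism.

For $i\geq1$, the maps $\delta_i\varphi_i$ and
$\varphi_{i-1}\delta_{j+1}^\vee$ correspond to $(\delta_i\otimes1)\omega_i$
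and $(1\otimes\delta_{j+1})\omega_{i-1}$. Both tensors lie in
\[
\bigoplus_{a+b=n_i}
\bigl(A_a\otimes W_{\nu(i-1)}\otimes A_b\otimes W_{\nu(j)}\bigr)_\nat .
\]
As $a,b<N$, we have $A_a=V^a$ and $A_b=V^b$, so each summand is a subspace of
$V^\ell_\nat$. By \eqref{diff}, the $(a,b)$-component of the first tensor is
$(-1)^{ib}\omega$. In the second, the last $a$ letters move to the front, so
its $(a,b)$-component is
\[
(-1)^{(j+1)a}\rho^a\omega=(-1)^{(j+d)a}\omega=(-1)^{ia}\omega
=(-1)^i(-1)^{ib}\omega .
\]
The last equality holds because $a+b=1$ when $i$ is odd. Thus
$\delta_i\varphi_i=(-1)^i\varphi_{i-1}\delta_{j+1}^\vee$, and the maps
$(-1)^{i(i+1)/2}\varphi_i$ form an isomorphism of complexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (2). The resolution $\cW$ shows that $A$ is $N$-Koszul, of projective
dimension at most $d$. We have $\sigma(R)=R$ by Lemma \ref{derivs}(i), and
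Lemma \ref{selfdual} gives $\Ext^i_{A^e}(A,A^e)\cong H_{d-i}(\tw\cW)$. This
proves (1) and the self-duality. The inclusion $\cW\subset\cK$ is a map of
minimal resolutions lifting the identity, so it is an equality.

Assume (1). By Lemma \ref{berger}, $\cK$ is a resolution of length $d$, and we
have an exact sequence
\begin{equation}\label{dualres}
0\to\cK_0^\vee\to\dots\to\cK_{d-1}^\vee\xrightarrow{\ \delta_d^\vee\ }
\cK_d^\vee\xrightarrow{\ \pi\ }\tw A\to0 .
\end{equation}
Shift the grading so that $\cK_j^\vee$ is generated in degree $\ell-\nu(j)$.
We may take $\pi$ to be graded. Indeed, $\operatorname{coker}\delta_d^\vee$
and $\tw A$ are generated in degree zero, so each is its own associated graded
bimodule for the filtration by powers of $(A^e)_{>0}$. An isomorphism between
them can therefore be replaced by its associated graded map.

Now \eqref{dualres} and $\tw\cK$ are two minimal resolutions of $\tw A$. Their
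terms in homological degree one are generated in degrees $n_d$ and $1$, and
are nonzero because $V\neq0$. So $n_d=1$, that is, $N=2$ or $d$ is odd.

By \eqref{tensorhom} and \eqref{cyc1}, the map $\pi$ is an element $\omega$ of
$(A\otimes K_\ell)_\nat$. It has degree $\ell$, so
$\omega\in(K_\ell)_\nat\subset V^\ell_\nat$. Since $n_d=1$, the equation
$\pi\delta_d^\vee=0$ reads
\[
0=(1\otimes\delta_d)\omega=\omega+(-1)^d\rho\omega
\qquad\text{in }(V\otimes K_{\ell-1})_\nat\subset V^\ell_\nat .
\]
So $\omega$ is a $\sigma$-twisted superpotential of sign $(-1)^{d-1}$. It
satisfies $W_N\subset R$, because either $\ell<N$ or
$K_\ell\subset V^{\ell-N}R$.

Lemma \ref{selfdual} and the inclusion $\cW\subset\cK$ now give graded chain
maps
\[
\cK^\vee_{d-\bullet}\longrightarrow\cW^\vee_{d-\bullet}
\xrightarrow{\ \sim\ }\tw\cW_\bullet\hookrightarrow\tw\cK_\bullet .
\]
The composite $\cK_d^\vee\to\tw\cK_0\to\tw A$ is the map given by the tensor
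$\omega$, namely $\pi$. So the composite chain map lifts the identity of
$\tw A$, and by minimality it is an isomorphism. Its last factor is then
onto, whence $\cW=\cK$. In particular $W_N=K_N=R$, and $\cW$ resolves $A$.
\end{proof}

\section{Remarks}\label{remarks}

\begin{remark}[The sign]
For $N=2$ we have $\ell=d$, and the sign in Theorem \ref{main} is the sign
$(-1)^{\ell-1}$ of \cite{BSW}. For $N>2$ our sign is $+1$, so the two differ
when $\ell$ is even. Composing $\sigma$ with the automorphism $v\mapsto-v$ of
$T$ changes the sign of $\omega$ and leaves the spaces $W_m$ alone. Thus
$\omega$ is still a twisted superpotential in the sense of \cite{BSW}, with
this modified twist. The modification cannot be avoided, as Mori and Smith
observed with the Calabi-Yau algebra
$\C\langle x,y\rangle/(x^2y+yx^2,\,xy^2+y^2x)$ \cite[\S4]{MS}. We also follow
\cite{MS} in twisting $A$ on the left; twisting on the right replaces
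$\sigma$ by $\sigma^{-1}$.
\end{remark}

\begin{remark}[The degree]
For $N>2$, the parity condition in (2) says that $\ell\equiv1\pmod N$. This
restriction appears just before Theorem 6.8 of \cite{BSW}, and it is needed.
Take $N=\ell=3$ and $\omega=x^2y+xyx+yx^2$. The leading word $x^2y$ does not
overlap itself, so $\C\langle x,y\rangle/(\omega)$ has global dimension two
\cite{An} and is resolved by $\cW$. By the implication (1)$\Rightarrow$(2),
it is not twisted Calabi-Yau.
\end{remark}

\begin{remark}[Other fields]
In \S\S\ref{duals}--\ref{potentials} and \S\ref{koszul} the ground field
enters only through the semisimplicity of $S^e$. With Definition
\ref{defpot}, Theorem \ref{main} therefore holds over any field, provided that
$S$ is separable.
\end{remark}

\end{document}
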